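# A short proof of the Bae–Polonik expansion for spectral projections, with absolute constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Polonik bound the remainder in the first-order expansion of a spectral projection of a compact self-adjoint operator, for an arbitrary finite set of eigenvalues and a weighted perturbation. We give a short proof in four steps. It also removes the dependence of their bounds on the number and the spread of the selected eigenvalues. Their five companion theorems on eigenvectors and eigenvalues follow with little extra work, again with smaller constants.

## 1. The theorem

### Setting

Let $H$ and $\hat H=H+E$ be compact, self-adjoint, nonnegative operators on a separable Hilbert space. Let $\lambda_1\ge\lambda_2\ge\cdots$ and $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be their eigenvalues, with orthonormal eigenvectors $\psi_k$ and $\hat\psi_k$. Fix a finite nonempty index set $J$ with
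$$\gamma:=\inf_{k\in J,\ \ell\notin J}|\lambda_k-\lambda_\ell|>0 .$$
If the $\psi_k$ do not span the space, complete them to a basis with vectors from $\ker H$, and count these among the indices $\ell\notin J$.

Let $P$ and $\hat P$ be the orthogonal projections onto the spans of $(\psi_k)_{k\in J}$ and $(\hat\psi_k)_{k\in J}$. Put $Q=I-P$ and $\hat Q=I-\hat P$. The linear term of $\hat P-P$ is the self-adjoint operator $S$ determined by
$$PSP=QSQ=0,\qquad \langle S\psi_k,\psi_\ell\rangle=\frac{\langle E\psi_k,\psi_\ell\rangle}{\lambda_k-\lambda_\ell}\quad(k\in J,\ \ell\notin J).$$

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt or Euclidean norm. With $\Sigma=\{\lambda_k:k\in J\}$, define
$$w(x)=\max\{\gamma,\operatorname{dist}(x,\Sigma)\},\qquad V=w(H)^{1/2},\qquad A=V^{-1}EV^{-1},$$
$$\alpha=\|A\|,\qquad \beta=\|QAP\|_2 .$$
The operator $V^{-1}$ is the $\mathcal T_{\mathcal J}^{1/2}$ of [BP], so $\alpha$ and $\beta$ are exactly their $\hat\alpha_{\mathcal J}$ and $\hat\beta_{\mathcal J}$.

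### Previous results

Let $D=|\Sigma|$ and $L=\max\Sigma-\min\Sigma$. The best result I know for general $J$ is the main theorem of Bae and Polonik [BP, Theorem 3.4]:
$$\|\hat P-P-S\|\le\Big(8\min\Big\{D,\,1+\frac{2L}{\pi\gamma}\Big\}+32\Big)\alpha^2,$$
$$\|\hat P-P-S\|_2\le\Big(\frac{112\sqrt D}{9}+16\Big)\alpha\beta\qquad\text{if }\alpha\le\tfrac14 .$$

Hilbert–Schmidt bounds of order $\alpha\beta$ are due to Wahl [W] for $|J|=1$ and to Stankewitz and Wahl [SW] for $D=1$. When $J$ is an interval, Jirak and Wahl [JW] obtained a Hilbert–Schmidt bound of order $|J|\alpha^2$, and Koltchinskii and Lounici [KL] an operator norm bound of order $(1+L/\gamma)\|E\|^2/\gamma^2$.

### What is new

**Theorem 1.** *For every value of $\alpha$,*
$$\|\hat P-P-S\|\le 32\,\alpha^2 .$$
*If $\alpha\le 1/4$, then $32$ can be replaced by $16$, and*
$$\|\hat P-P-S\|_2\le 19\,\alpha\beta .$$

The two constants in [BP] are always at least $40$ and $256/9>28$. Theorem 1 therefore contains their theorem, under the same hypotheses.

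The only earlier proof I know for general $J$ is that of [BP, Appendices B.1–B.2]. It uses two propositions, eight auxiliary lemmas and two residue lemmas. It expands the remainder into six triple sums involving the eigenprojections of both operators. It also needs a separate operator norm contraction argument for the reduced resolvents of $\hat H$ at each point of $\Sigma$, which produces the factor $\sqrt D$. Two observations make these parts unnecessary.

* Cauchy–Schwarz in the Riesz integral bounds every term of the perturbation series independently of the length of the contour. This replaces the reduced resolvents and their contraction argument.
* The remainder satisfies a one-line commutator identity. This replaces the six triple sums.

The weighted Weyl inequality, proved by cases in [BP], also becomes immediate once one notes that $w$ is 1-Lipschitz.

The individual techniques are known. Weighted Neumann series appear in [MR] and [BP]. Square integrals of resolvents come from Kato's theory of smooth perturbations [K]. Estimating off-diagonal blocks through a commutator equation is the method of Davis and Kahan [DK]. Step 3 below is the short Hilbert–Schmidt contraction argument of [W], also used in [JW] and [BP], and we prove it in full. Beyond the spectral theorem, the proof of Theorem 1 uses only the min–max principle and the Riesz formula for spectral projections.

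## 2. Proof of Theorem 1

Complexify the space if it is real. Dividing $H$ and $\hat H$ by $\gamma$ changes none of $P,\hat P,S,A$, so **assume $\gamma=1$**. Then
$$E=VAV,\qquad V\ge I,\qquad VP=PV=P .$$
Put $w_k=w(\lambda_k)$ and
$$\Delta=\hat P-P=Q\hat P-P\hat Q,\qquad N=\Delta-S .$$
Since $-I\le\Delta\le I$, we have $\|\Delta\|\le1$.

### Step 1. Location of the eigenvalues

*If $\alpha\le1$, then for every $k$,*
$$|\hat\lambda_k-\lambda_k|\le\alpha w_k. \tag{1}$$

Indeed, $H-\alpha w(H)\le\hat H\le H+\alpha w(H)$, and the functions $x\mapsto x\pm\alpha w(x)$ are nondecreasing because $w$ is 1-Lipschitz. So for a unit vector $u$, the number $\langle\hat Hu,u\rangle$ is at least $\lambda_k-\alpha w_k$ if $u\in\operatorname{span}(\psi_1,\dots,\psi_k)$. It is at most $\lambda_k+\alpha w_k$ if $u\perp\psi_1,\dots,\psi_{k-1}$. The min–max principle gives (1).

### Step 2. The operator norm

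For each maximal run $\{p,\dots,q\}$ of consecutive integers in $J$, take the rectangle
$$\lambda_q-\tfrac12\le\operatorname{Re}z\le\lambda_p+\tfrac12,\qquad |\operatorname{Im}z|\le\tfrac12 .$$
Let $\Gamma$ be the union of the positively oriented boundaries. Between two runs lies an index outside $J$, so the rectangles are disjoint and all their vertical sides are at least $1$ apart.

Let $\lambda$ be in the spectrum of $H$, and write $w=w(\lambda)$. If $\lambda\in\Sigma$, then $\lambda$ is inside $\Gamma$, at distance at least $1/2=w/2$ from it. Otherwise $\lambda$ is outside, at horizontal distance at least $w-\frac12\ge w/2$ from every rectangle. It follows that
$$\oint_\Gamma\frac{w}{|z-\lambda|^2}\,|dz|\le12+4\pi<8\pi. \tag{2}$$
To see this, note that the vertical sides have length $1$, so they contribute at most
$$2\sum_{n\ge0}\frac{w}{(w/2+n)^2}\le2\Big(\frac4w+2\Big)\le12 .$$
The horizontal sides contribute at most $2\int_{\mathbb R}(x^2+\frac14)^{-1}dx=4\pi$ if $\lambda\in\Sigma$, and at most $4\int_{w/2}^\infty wx^{-2}\,dx=8$ otherwise.

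Put $R_z=(z-H)^{-1}$ and $K_z=VR_zV$. The distance bounds give $\|K_z\|\le2$ on $\Gamma$. Expanding a vector $u$ in the eigenbasis of $H$ and using (2) gives
$$\frac1{2\pi}\oint_\Gamma\|VR_zu\|^2\,|dz|\le4\|u\|^2. \tag{3}$$
For $n\ge1$ define
$$S_n=\frac1{2\pi i}\oint_\Gamma R_z(ER_z)^n\,dz=\frac1{2\pi i}\oint_\Gamma R_zV\,A(K_zA)^{n-1}\,VR_z\,dz .$$
Let $u,v$ be unit vectors. Since $\|(R_zV)^*v\|=\|VR_zv\|$, Cauchy–Schwarz and (3) give
$$|\langle S_nu,v\rangle|\le\frac{\alpha(2\alpha)^{n-1}}{2\pi}\oint_\Gamma\|VR_zu\|\,\|VR_zv\|\,|dz|\le4\alpha(2\alpha)^{n-1}. \tag{4}$$

We have $S_1=S$. This is because the residues of $(z-\lambda_k)^{-1}(z-\lambda_\ell)^{-1}$ inside $\Gamma$ sum to $(\lambda_k-\lambda_\ell)^{-1}$ when $k\in J$ and $\ell\notin J$, and to $0$ when both indices or neither lie in $J$.

Suppose $\alpha<1/2$. By (1), each $\hat\lambda_k$ lies on the same side of $\Gamma$ as $\lambda_k$, so the Riesz formula reads
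$$\hat P=\frac1{2\pi i}\oint_\Gamma(z-\hat H)^{-1}\,dz .$$
The Neumann series $(z-\hat H)^{-1}=\sum_{n\ge0}R_z(ER_z)^n$ converges uniformly on $\Gamma$, because $\|K_zA\|\le2\alpha<1$. Thus $\Delta=\sum_{n\ge1}S_n$, and (4) yields
$$\|\Delta\|\le\frac{4\alpha}{1-2\alpha},\qquad \|N\|\le\frac{8\alpha^2}{1-2\alpha}. \tag{5}$$

For $\alpha\le1/4$ this gives $\|N\|\le16\alpha^2$. For any $\alpha>1/4$, inequality (4) with $n=1$ gives $\|N\|\le\|\Delta\|+\|S\|\le1+4\alpha\le32\alpha^2$. This proves the operator norm bounds.

From now on let $\alpha<1/2$. Combining (5) with $\|\Delta\|\le1$ gives
$$\|\Delta\|\le4\alpha+2\alpha\|\Delta\|\le6\alpha. \tag{6}$$

### Step 3. A first-order Hilbert–Schmidt bound

For $k\in J$ and $\ell\notin J$,
$$(\hat\lambda_k-\lambda_\ell)\langle\hat\psi_k,\psi_\ell\rangle=\langle E\hat\psi_k,\psi_\ell\rangle ,$$
and $|\hat\lambda_k-\lambda_\ell|\ge w_\ell-\alpha\ge(1-\alpha)w_\ell$ by (1). Divide by $\sqrt{w_\ell}$ and sum the squared moduli over $k$ and $\ell$. This gives
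$$(1-\alpha)\|VQ\hat P\|_2\le\|QV^{-1}E\hat P\|_2=\|QA(P+VQ)\hat P\|_2\le\beta+\alpha\|VQ\hat P\|_2 .$$
The norms are finite because $\hat P$ has finite rank. Hence
$$\|VQ\hat P\|_2\le b:=\frac{\beta}{1-2\alpha}. \tag{7}$$
Also $\|P\hat Q\|_2^2=|J|-\operatorname{tr}(P\hat P)=\|Q\hat P\|_2^2$, and the two terms of $V\Delta=VQ\hat P-P\hat Q$ have orthogonal ranges. Therefore
$$\|P\hat Q\|_2=\|Q\hat P\|_2\le b,\qquad \|V\Delta\|_2\le\sqrt2\,b. \tag{8}$$

### Step 4. The blocks of the remainder

The diagonal blocks of $N$ are
$$PNP=-P\hat QP=\Delta\,\hat QP,\qquad QNQ=Q\hat PQ=\Delta\,\hat PQ .$$
By (6) and (8),
$$\|PNP\|_2\le6\alpha b,\qquad\|QNQ\|_2\le6\alpha b. \tag{9}$$

Write $[X,Y]=XY-YX$. Since $\hat P$ commutes with $H+E$, we have $[\hat P,H]=[E,\hat P]$. The definition of $S$ gives $[S,H]=[E,P]$. Subtracting, and using $[P,H]=0$, we obtain
$$[N,H]=[E,\Delta].$$
In coordinates, this says $(\lambda_k-\lambda_\ell)\langle N\psi_k,\psi_\ell\rangle=\langle[E,\Delta]\psi_k,\psi_\ell\rangle$. For $k\in J$ and $\ell\notin J$ we have $|\lambda_k-\lambda_\ell|\ge w_\ell\ge\sqrt{w_\ell}$. Hence, by (8),
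$$\|QNP\|_2\le\|V^{-1}[E,\Delta]P\|_2=\|A(V\Delta)P-V^{-1}(V\Delta)^*AP\|_2\le2\sqrt2\,\alpha b. \tag{10}$$

The block $PNQ$ is the adjoint of $QNP$. Adding the four blocks gives
$$\|N\|_2^2\le(36+36+8+8)\,\alpha^2b^2=88\,\alpha^2b^2 .$$
If $\alpha\le1/4$, then $b\le2\beta$, and $2\sqrt{88}<19$. This proves Theorem 1. ∎

The proof also covers the whole range $\alpha<1/2$, where it gives $\|N\|_2\le\sqrt{88}\,\alpha\beta/(1-2\alpha)$.

## 3. The companion theorems

This section is not needed for Theorem 1. It recovers the other five theorems of [BP, Section 3]. We do not revisit the application to kernel Gram matrices in [BP, Section 4].

### Eigenvectors

**Corollary 2.** *Let $\alpha\le1/4$. Then*
$$\Big(\sum_{k\in J}\Big\|\hat\psi_k-\sum_{m\in J}\langle\hat\psi_k,\psi_m\rangle(\psi_m+S\psi_m)\Big\|^2\Big)^{1/2}\le14\,\alpha\beta .$$
*If $J=\{j\}$ and $\langle\hat\psi_j,\psi_j\rangle\ge0$, then $\|\hat\psi_j-\psi_j-S\psi_j\|\le18\,\alpha\beta$.*

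These are Theorems 3.7 and 3.8 of [BP], whose constants are $74\sqrt D/9+8>16$ and $164/9>18$.

*Proof.* By (9) and (10), both $\|QN\|_2$ and $\|NP\|_2$ are at most $\sqrt{44}\,\alpha b\le14\alpha\beta$. Since $SP=QS$, the left side of the first claim equals
$$\|(I-P-SP)\hat P\|_2=\|QN\hat P\|_2\le14\alpha\beta .$$

For the second claim put $c=\langle\hat\psi_j,\psi_j\rangle\in[0,1]$. Then
$$\hat\psi_j-\psi_j-S\psi_j=(1-c)\hat\psi_j+N\psi_j .$$
Here $P$ has rank one, so $\beta\le\alpha$. By (8), $1-c\le1-c^2=\|Q\hat P\|_2^2\le4\beta^2\le4\alpha\beta$. Adding $\|N\psi_j\|\le14\alpha\beta$ finishes the proof. ∎

### Eigenvalues

Let $E_J=(\langle E\psi_k,\psi_m\rangle)_{k,m\in J}$. Let $\mu=(\mu_k)_{k\in J}$ list the eigenvalues of $\operatorname{diag}(\lambda_k)_{k\in J}+E_J$ in nonincreasing order. These are the eigenvalues of the compression of $\hat H$ to the range of $P$.

All three eigenvalue theorems of [BP] follow from one weighted quadratic residual bound. We prove it by the familiar device of integrating eigenvalue derivatives along a path (see, for example, [N]).

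**Theorem 3.** *If $\alpha\le1/4$, then*
$$\sum_{k\in J}|\hat\lambda_k-\mu_k|\le2\gamma\beta^2,\qquad \|(\hat\lambda_k-\mu_k)_{k\in J}\|_2\le2\gamma\beta\min\{\alpha,\beta\}.$$

*Proof.* Again assume $\gamma=1$. Put $U=P-Q$, $F=PEQ+QEP$ and $B=QAP$. For $0\le t\le1$ let
$$H_t=\hat H-(1-t)F=\tfrac{1+t}2\,\hat H+\tfrac{1-t}2\,U\hat HU .$$
This operator is compact and nonnegative. Write $\lambda_k(t)$ for its ordered eigenvalues and $P_t$ for its spectral projection with index set $J$.

The weighted perturbation $V^{-1}(H_t-H)V^{-1}=\frac{1+t}2A+\frac{1-t}2UAU$ has norm at most $\alpha$ and off-diagonal block $tB$. So (7), applied to $H_t$, gives
$$\|VQP_t\|_2\le2t\beta. \tag{11}$$
In particular $QP_0=0$, and hence $P_0=P$ because the ranks agree. Thus $\lambda_k(0)=\mu_k$ and $\lambda_k(1)=\hat\lambda_k$ for $k\in J$.

By min–max the functions $\lambda_k(t)$ are Lipschitz. Fix a $t$ at which those with $k\in J$ are all differentiable, as holds for almost every $t$. By the Riesz formula, $P_s\to P_t$ in norm as $s\to t$. Since $P_t$ has finite rank, orthonormal eigenvectors $u_k(s)$ of $H_s$, $k\in J$, converge along some sequence $s\to t$ with $s\ne t$. The limits $u_k$ are orthonormal eigenvectors of $H_t$ spanning the range of $P_t$. Divide the identity
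$$(\lambda_k(s)-\lambda_k(t))\langle u_k(s),u_k\rangle=(s-t)\langle Fu_k(s),u_k\rangle$$
by $s-t$ and pass to the limit. This gives the Hellmann–Feynman formula
$$\lambda_k'(t)=\langle Fu_k,u_k\rangle=2\operatorname{Re}\langle Bu_k,VQu_k\rangle .$$
By Cauchy–Schwarz and (11),
$$\sum_{k\in J}|\lambda_k'(t)|\le4t\beta\,\|B\|_2,\qquad \|(\lambda_k'(t))_{k\in J}\|_2\le4t\beta\,\|B\| .$$
Integrate over $[0,1]$, using $\|B\|_2=\beta$ and $\|B\|\le\min\{\alpha,\beta\}$. ∎

Write $\operatorname{spec}_\downarrow X$ for the nonincreasing list of eigenvalues of a Hermitian matrix $X$. The three theorems of [BP] now follow.

**(a) Sums of eigenvalues** [BP, Theorem 3.12]. Since $\sum_{k\in J}\mu_k=\sum_{k\in J}\lambda_k+\operatorname{tr}E_J$, for $\alpha\le1/4$ we get
$$\Big|\sum_{k\in J}(\hat\lambda_k-\lambda_k)-\operatorname{tr}E_J\Big|\le2\gamma\beta^2 .$$
The bound in [BP] is $(\frac52\gamma+4L)\beta^2$.

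**(b) Clusters** [BP, Theorem 3.13]. The Hoffman–Wielandt inequality [HW] states that $\|\operatorname{spec}_\downarrow X-\operatorname{spec}_\downarrow Y\|_2\le\|X-Y\|_2$ for Hermitian matrices $X,Y$. Apply it to $\operatorname{diag}(\lambda_k-c)_{k\in J}+E_J$ and $E_J$. For $\alpha\le1/4$ and every real $c$, we get
$$\|(\hat\lambda_k-c)_{k\in J}-\operatorname{spec}_\downarrow E_J\|_2\le2\gamma\beta\min\{\alpha,\beta\}+\|(\lambda_k-c)_{k\in J}\|_2 .$$
The bound in [BP] has the same second term, and its first term is at least $4\gamma\beta\min\{\alpha,\beta\}$.

**(c) Separated eigenvalues** [BP, Theorem 3.10]. Let $\theta_1>\dots>\theta_D$ be the points of $\Sigma$, and let $J_d=\{k:\lambda_k=\theta_d\}$. Let $\gamma_d,\alpha_d,\beta_d$ be the quantities attached to $J_d$, and suppose every $\alpha_d\le1/4$. Applying (b) to $J_d$ with $c=\theta_d$ and summing the squares gives
$$\Big\|(\hat\lambda_k-\lambda_k)_{k\in J}-\bigoplus_{d=1}^D\operatorname{spec}_\downarrow E_{J_d}\Big\|_2\le2\,\Big\|\big(\min\{\gamma_d\alpha_d\beta_d,\ \gamma_d\beta_d^2\}\big)_{d\le D}\Big\|_2 .$$
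In [BP] the two terms of the minimum carry the constants $(36+14\sqrt2)/9$ and $3+\sqrt2$ in place of $2$.
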